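# Reduced fusion systems over direct products of $p$-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove, for every prime $p$, that a reduced fusion system over a direct product of indecomposable $p$-groups splits as a product of fusion systems over those groups, unless one of them is a wreath product. We also determine which factors can be tied together when wreath products are present, and find the corresponding obstruction for abelian factors. In particular, if a simple fusion system has a decomposable Sylow group, then one of its indecomposable factors is a wreath product. Earlier general splitting theorems were limited to $p=2$, and to two factors or to factors of special kinds.

&nbsp;

A *saturated fusion system* $\mathcal F$ over a finite $p$-group $S$ is a category of subgroups of $S$ and injective homomorphisms, modelled on conjugation in a finite group with Sylow $p$-subgroup $S$. It is *reduced* if $O_p(\mathcal F)=1$ and $O^p(\mathcal F)=O^{p'}(\mathcal F)=\mathcal F$. It is *indecomposable* if it is not a product of two fusion systems over nontrivial groups. Simple fusion systems have both properties.

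A factorization of $\mathcal F$ gives one of $S$. The *splitting problem* asks when, conversely, a factorization of $S$ forces one of a reduced system $\mathcal F$. We show that wreath products are the only obstruction.

We call a $p$-group a *wreath product over* $Y\ne1$ if it is isomorphic to $Y\wr_\Omega B=Y^\Omega\rtimes B$, where $B$ acts transitively on $\Omega$ and $|\Omega|>1$. The action need not be faithful. Write
$$S=X_1\times\cdots\times X_n\times A,$$
where the $X_j$ are nonabelian and indecomposable and $A$ is abelian. Two factors $X_j$ and $X_{j'}$ ($j\ne j'$) are *linked* if

- one of them is a wreath product over the other, or
- $p$ is odd, and they are isomorphic wreath products.

A *class* of factors is a class of the equivalence relation generated by linking.

**Theorem A.** *Let $\mathcal F$ be a reduced fusion system over a nontrivial $p$-group $S=X_1\times\cdots\times X_n\times A$ as above.*

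*(a) Let $S_1,\dots,S_m$ be the products of the $X_j$ over the different classes. Then $S=\hat S_1\times\cdots\times\hat S_m$ and $\mathcal F=\mathcal F_1\times\cdots\times\mathcal F_m$, where $\mathcal F_i$ is a reduced fusion system over $\hat S_i$ and $\hat S_iZ(S)=S_iZ(S)$.*

*(b) If $C\ne1$ is a cyclic direct factor of $A$, then some $X_j$ is a wreath product over $C$.*

*Proof.* See Theorems 4.3 and 5.2. ∎

**Theorem B.** *Let $\mathcal F$ and $S$ be as in Theorem A.*

*(a) If no $X_j$ is a wreath product, then $A=1$, and $\mathcal F$ is a product of reduced fusion systems over groups isomorphic to $X_1,\dots,X_n$. This applies whenever $S$ has no quotient isomorphic to $C_p\wr C_p$.*

*(b) If $\mathcal F$ is indecomposable and $S$ is decomposable, then $S$ has a direct factor $X\times Y$, with $X$ and $Y$ indecomposable, such that either $Y$ is a wreath product over $X$, or $p$ is odd and $X\cong Y$ is a wreath product.*

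*Proof.* Both parts follow from Theorem A and the Krull–Remak–Schmidt theorem. Note that every wreath product maps onto $C_p\wr C_p$: map the coordinates onto $C_p$, and sum them over the blocks of an invariant partition of $\Omega$ into $p$ parts. ∎

For example, at $p=2$, every reduced fusion system over a direct power of an indecomposable group splits completely. Each exception in Theorem A does occur, as the following table shows. Here $X=C_p\wr C_p$, and all four fusion systems are simple [OR].

| $p$ | Group | Sylow $p$-subgroup |
|---|---|---|
| $2$ | $\mathrm{Alt}(14)$ | $D_8\times(D_8\wr C_2)$ |
| odd | $\mathrm{Alt}(p^3+p^2)$ | $X\times(X\wr C_p)$ |
| odd | $\mathrm{Alt}(2p^2)$ | $X\times X$ |
| odd | $\mathrm{Alt}(p^2+p)$ | $C_p\times X$ |

Example 5.3 shows that abelian factors also occur when $p=2$. We do not classify the indecomposable systems that remain when factors are linked.

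The closest earlier work is that of Oliver [O1], who proved splitting at $p=2$ in three situations. In the first there are two indecomposable factors $S_1,S_2$ with $\Omega_1(Z(S_i))\le[S_i,S_i]$, and neither contains the direct square of the other. In the second, under a similar condition, one of two factors is dihedral, semidihedral, or of the form $C_{2^r}\wr C_2$. In the third, all factors are of these kinds. For reduced systems, Theorem A removes the restrictions on the prime and on the number and kind of the factors. It also replaces the condition on subgroups by a much weaker one on the factors themselves.

Parker and Semeraro [PS, §6] observed splitting in their computations at odd primes, and showed that an odd version of Oliver's theorem would need further hypotheses. Product decompositions are also known for groups of class two [vB], and the 2-groups of order at most $2^{10}$ are treated in [AOV2] and [BGLvB]. For finite groups and odd $p$, Glauberman and Thompson [GT] gave a criterion for a Sylow subgroup to have a weakly closed direct factor.

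From [O1] we take the plan of applying the Krull–Remak–Schmidt theorem to essential subgroups, and the use of Goldschmidt's theorem on strongly closed 2-subgroups. The use of Green correspondence to follow an abelian direct factor is due to Andersen, Oliver, and Ventura [AOV2, §3], who excluded such factors for several kinds of 2-groups. Our main new tool is a characteristic subgroup (Lemma 2.5) that carries a wreath decomposition from the normalizer of an essential subgroup up to $S$. The classification of finite simple groups is used only for odd $p$ in Theorem A(a), through Lemmas A.3 and A.4.

Section 1 contains background, and Section 2 deals with wreath products. Essential subgroups are analyzed in Section 3, the splitting is constructed in Section 4, and abelian factors are treated in Section 5. The results needed on groups and modules are collected in an appendix.

All groups and modules are finite. We write ${}^gx=c_g(x)=gxg^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$, and compose maps from right to left.

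## 1. Background on fusion systems

Our terminology follows [AKO]. Throughout, $\mathcal F$ is a saturated fusion system over $S$, and "centric" means $\mathcal F$-centric. A subgroup $E<S$ is *essential* if it is centric and fully normalized, and $\mathrm{Out}_{\mathcal F}(E)$ has a strongly $p$-embedded subgroup. In that case $O_p(\mathrm{Out}_{\mathcal F}(E))=1$.

**Proposition 1.1.**

*(a) Every morphism in $\mathcal F$ is a composite of restrictions of elements of $\mathrm{Aut}_{\mathcal F}(S)$, and of $O^{p'}(\mathrm{Aut}_{\mathcal F}(E))$ for essential subgroups $E$.*

*(b) For each $P\le S$, there is $\varphi\in\mathrm{Hom}_{\mathcal F}(N_S(P),S)$ with $\varphi(P)$ fully normalized.*

*(c) If $\varphi,\varphi'\in\mathrm{Hom}_{\mathcal F}(Q,S)$ agree on a centric subgroup $P\le Q$, then $\varphi'=\varphi c_z$ for some $z\in Z(P)$.*

*(d) If $S=S_1\times S_2$, then each essential subgroup is the product of its two projections.*

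*(e) If $O^p(\mathcal F)=\mathcal F$, then $\mathfrak{foc}(\mathcal F)=S$, and each element of $\Omega_1(Z(S))$ fixed by $\mathrm{Aut}_{\mathcal F}(S)$ lies in $[S,S]$.*

*Proof.* See [AKO, I.3.5], [AKO, I.2.6], [BLO, Proposition A.8], [AOV1, Lemma 3.1], and [AKO, I.7.5 and I.8.5], respectively. ∎

Let $\mathcal F_0$ be the subsystem generated by $\mathrm{Inn}(S)$ and the groups $O^{p'}(\mathrm{Aut}_{\mathcal F}(E))$ for $E$ essential. It is normalized by $\mathrm{Aut}_{\mathcal F}(S)$. So every morphism in $\mathcal F$ has the form $\alpha\psi$, with $\alpha\in\mathrm{Aut}_{\mathcal F}(S)$ and $\psi$ in $\mathcal F_0$.

**Lemma 1.2.** *The subsystem $\mathcal F_0$ contains $O^{p'}(\mathrm{Aut}_{\mathcal F}(P))$ for every $P\le S$. If $O^{p'}(\mathcal F)=\mathcal F$, then $\mathrm{Aut}_{\mathcal F}(S)$ is generated by those $\alpha$ whose restriction to some centric subgroup lies in $\mathcal F_0$.*

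*Proof.* A $p$-element of $\mathrm{Aut}_{\mathcal F}(P)$ has the form $\varphi^{-1}c_g\varphi$, with $g\in S$ and $\varphi=\alpha\psi$ as above. It thus equals $\psi^{-1}c_{\alpha^{-1}(g)}\psi$. So $\mathcal F_0$ is the subsystem $O^{p'}_*(\mathcal F)$ of [AKO], and the second statement is part of [AKO, I.7.7]. ∎

A *local group* is a group $G$ with $C_G(O_p(G))\le O_p(G)$, together with a Sylow $p$-subgroup $N$ that is a centric subgroup of $S$, such that $\mathcal F_N(G)\subseteq\mathcal F$.

If $J\le S$ is fully normalized, the normalizer of $JC_S(J)$ in $N_{\mathcal F}(J)$ is constrained. We let $G_J$ be a model for it [AKO, I.4.9]. This is a local group with Sylow subgroup $N_S(J)$, and $J\trianglelefteq G_J$. By the extension axiom, $\mathrm{Aut}_{G_J}(J)=\mathrm{Aut}_{\mathcal F}(J)$.

## 2. Wreath products and their bases

We use the Krull–Remak–Schmidt theorem [Sz, 2.4.8] in the following form.

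**(KRS)** Let $P=Y_1\times\cdots\times Y_r\times B$, with the $Y_i$ nonabelian and indecomposable and $B$ abelian. If $Y$ is a nonabelian indecomposable direct factor of $P$, then $YZ(P)=Y_iZ(P)$ for a unique $i$. For this $i$, we have $Y\cong Y_i$ and $[Y,Y]=[Y_i,Y_i]$.

Abelian factors are detected by the following spaces. For a $p$-group $P$ and $k\ge1$, let $V_k(P)$ be the quotient of $\{z\in Z(P)\mid z^{p^k}=1\}$ by the subgroup of those $z$ for which $\lambda(z)$ is a nonunit for every $\lambda\in\mathrm{Hom}(P,\mathbb Z/p^k)$. This is an $\mathbb F_p[\mathrm{Out}(P)]$-module. It is additive on direct products, and is nonzero exactly when $P$ has a cyclic direct factor of order $p^k$.

**Definition 2.1.** Let $Y\ne1$ be an indecomposable $p$-group. A normal subgroup $D$ of a $p$-group $Q$ is a *$Y$-base with index set* $\Omega$ if some homomorphism $\mu:Q\to Y\wr\mathrm{Sym}(\Omega)$ maps $D$ isomorphically onto $Y^\Omega$. The base is *admissible* unless $|Y|=2$ and some $x\in Q$ acts on $\Omega$ as a transposition (equivalently, $|D:C_D(x)|=2$).

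In this situation $Q\cong Y\wr_\Omega B$, where $B=\mu^{-1}(\mathrm{Sym}(\Omega))$. The kernel of the action of $Q$ on $\Omega$ is $DC_Q(D)$. The coordinates in one orbit again form a base, and $D$ is a base of every subgroup of $Q$ containing it. Recall also that a homomorphism $Q_0\to Y$, for $Q_0\le Q$, induces a monomial representation $Q\to Y\wr\mathrm{Sym}(Q/Q_0)$.

**Lemma 2.2.** *Let $K\trianglelefteq N$ be $p$-groups.*

*(a) Let $Y$ be nonabelian and indecomposable, and let $\Omega$ be an $N$-invariant set of normal subgroups of $K$. Assume for each $\omega\in\Omega$ that $N_N(\omega)$ has a direct factor $D_\omega\cong Y$ with $D_\omega\le K$ and $[D_\omega,D_\omega]=\omega$. Then the $D_\omega$ can be chosen so that their product is a $Y$-base of $N$ with index set $\Omega$.*

*(b) If $V_k(K)$ has a nonzero free $\mathbb F_p[N/K]$-summand, then $N$ has a $\mathbb Z/p^k$-base contained in $Z(K)$, with index set $N/K$.*

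*Proof.* **(a)** Choose $D_\omega$ and a retraction $N_N(\omega)\to D_\omega$ for one $\omega$ in each orbit, and transport them by conjugation. The retractions induce $\mu:N\to Y\wr\mathrm{Sym}(\Omega)$. By (KRS) applied to $K$, the $D_\omega$ commute pairwise. Their product $D$ is normal in $N$.

The composite $Y^\Omega\to D\to Y^\Omega$ is the identity modulo the center. By Fitting's lemma, the kernel of a high power of it is a central direct factor of $Y^\Omega$, and hence is trivial. So $\mu$ maps $D$ isomorphically onto $Y^\Omega$.

**(b)** Set $C=\mathbb Z/p^k$ and $T=N/K$. The norm element of $T$ acts nontrivially on $V_k(K)$. So there are $z\in Z(K)$ with $z^{p^k}=1$, and $\lambda\in\mathrm{Hom}(K,C)$, such that $\lambda(\prod_{t\in T}{}^tz)$ is a unit. Let $\mu$ be induced by $\lambda$, and map $C[T]$ to $Z(K)$ by sending $1$ to $z$. The composite $C[T]\to Z(K)\to C[T]$ is multiplication by an element whose augmentation is a unit. It is bijective since $C[T]$ is local. ∎

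**Lemma 2.3.** *Let $D$ be a $Y$-base of $Q=Q_1\times\cdots\times Q_r$, with $Q$ transitive on the index set $\Omega$. Then for some $i$, we have $D\le Q_iZ(Q)$, and $Q_i\cong Y\wr_\Omega B$ with $B$ transitive on $\Omega$.*

*Proof.* Let $\epsilon_i$ be the projection to $Q_i$, and identify $D$ with $Y^\Omega$ via $\mu$. For $d\in D$ and $z\in Z(D)$, we have $[\epsilon_i(d),z]=\epsilon_i([d,z])=1$. So $\epsilon_i(D)$ acts trivially on $\Omega$. Thus the maps $\mu\epsilon_i|_D$ are $Q$-equivariant endomorphisms of $D$ whose pointwise product is the identity.

The group $D$ is indecomposable as a $Q$-group. This holds by (KRS) and transitivity if $Y$ is nonabelian, and because $C_D(Q)$ is cyclic if $Y$ is cyclic. By Fitting's lemma, some $\mu\epsilon_i|_D$ is bijective.

Then $\epsilon_i(D)$ is a $Y$-base of $Q_i$. For $j\ne i$, the group $\mu(Q_j)$ centralizes $\mu(Q_i)\ge Y^\Omega$, so $Q_j$ centralizes $D$. Both claims follow. ∎

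The next lemma is related to Neumann's theorem [N] that the base of a standard wreath product is almost always characteristic.

**Lemma 2.4.** *If $D$ and $E$ are admissible $Y$-bases of $Q$, then $E\le DC_Q(D)$.*

*Proof.* Assume first that $Y$ is nonabelian. Suppose that an element $e$ of a coordinate subgroup $E_1$ of $E$ conjugates a coordinate subgroup $D_1$ of $D$ to $D_2\ne D_1$. If $D_1$ normalized $E_1$, then $E_1$ would contain $e\notin D$ as well as the $|Y|$ elements $[d,e]\in D$ for $d\in D_1$. This is impossible, so some $d\in D_1$ conjugates $E_1$ to another coordinate subgroup.

For $x,y\in E_1$, we now have $[x,y]=[[x,d],y]\in D$. Choose $1\ne z\in Z(E_1)\cap[E_1,E_1]$. Then $[z,d]$ is a nontrivial element of $D_1\cap Z(E)$. It is centralized by $e$, and hence lies in $D_1\cap D_2=1$, a contradiction.

Now let $Y$ be cyclic. Suppose an abelian group acts quadratically on a permutation module $Y[\Omega]$, and its elements $b,b'$ both move $\omega\in\Omega$. The equation $(b-1)(b'-1)\omega=0$ forces $b\omega=b'\omega$ and $|Y|=2$. Thus

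$$\text{a nontrivial quadratic action has } |Y|=2 \text{ and orbits of length at most } 2. \tag{2.1}$$

The groups $D$ and $E$ act quadratically on each other. If they do not commute, then by (2.1), $|Y|=2$ and some basis element $e\in E$ has $|D:C_D(e)|=2$. This contradicts the admissibility of $D$. ∎

**Lemma 2.5.** *Fix $Y$. Each $p$-group $Q$ has a characteristic subgroup $\Theta_Y(Q)$ that contains $Z(Q)$ and all admissible $Y$-bases of $Q$, and such that $\Theta_Y(Q)=\Theta_Y(DC_Q(D))$ for each such base $D$.*

*Proof.* Write $Q_D=DC_Q(D)$, and argue by induction on $|Q|$. If $Q_D=Q$ for all admissible $D$, set $\Theta_Y(Q)=Q$. Otherwise set $\Theta_Y(Q)=\Theta_Y(Q_D)$ for some $D$ with $Q_D<Q$.

By Lemma 2.4, each admissible base $E$ of $Q$ is an admissible base of $Q_D$, and $(Q_D)_E=Q_D\cap Q_E$. So if $Q_E<Q$, then
$$\Theta_Y(Q_D)=\Theta_Y(Q_D\cap Q_E)=\Theta_Y(Q_E).$$
Hence the definition does not depend on $D$, and $\Theta_Y(Q)$ is characteristic. By induction it contains $E$ and $Z(Q_D)\ge Z(Q)$. ∎

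## 3. Essential subgroups of a product

In this section and the next, $S=S_1\times\cdots\times S_m\times A$ is as in Theorem A(a), with $m\ge2$. Linking depends only on isomorphism types. So by (KRS), $\mathrm{Aut}(S)$ permutes the subgroups $S_iZ(S)$, and the following hold.

**(3.1)** If $X_j$ is linked to some factor, then every factor isomorphic to $X_j$ lies in the class of $X_j$.

**(3.2)** If $p$ is odd and $S_i\cong S_l$ for some $i\ne l$, then $S_i$ is not a wreath product.

For (3.2), note that $S_i$ and $S_l$ are single unlinked factors by (3.1).

A subgroup $Q\le S$ is *split* if $Q=Q_1\times\cdots\times Q_m\times A$ with $Q_i\le S_i$. Essential subgroups are split by Proposition 1.1(d).

**Definition 3.1.** An essential subgroup $E$ *has type $i$* if, for each $l\ne i$, it contains $S_l$ and $O^{p'}(\mathrm{Aut}_{\mathcal F}(E))$ normalizes $S_lZ(E)$. In this case, $L_E$ denotes the normal closure of $\mathrm{Aut}_{S_i}(E)$ in $O^{p'}(\mathrm{Aut}_{\mathcal F}(E))$.

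Let $E$ have type $i$, and let $l\ne i$. Since $\mathrm{Aut}_{S_i}(E)$ centralizes $S_lZ(E)/Z(E)$, so does $L_E$. Hence $L_E$ commutes with $\mathrm{Aut}_{S_l}(E)$, and
$$O^{p'}(\mathrm{Aut}_{\mathcal F}(E))=L_E\cdot\prod_{l\ne i}\mathrm{Aut}_{S_l}(E).$$
In particular, $L_E$ is generated by the $L_E$-conjugates of $\mathrm{Aut}_{S_i}(E)$. It normalizes $E_iZ(S)$, which is the common centralizer in $E$ of the $S_l$ for $l\ne i$.

If $Q\le E$ is split and $C_S(Q)\le Q$, then $Z(E)\le Q_iZ(S)$. So for $\varphi\in L_E$:

**(3.3)** $\varphi(Q)$ is split, $\varphi(Q)_l=Q_l$ for $l\ne i$, and $\varphi(Q_iZ(S))=\varphi(Q)_iZ(S)$.

**Lemma 3.2.** *Let $Q$ be centric, and assume that every essential subgroup of order at least $|Q|$ has a type. Fix $\varphi\in\mathrm{Iso}_{\mathcal F}(Q,Q^*)$.*

*(a) If $S_l\le Q$, then for some $l'$, we have $S_{l'}\le Q^*$ and $\varphi(S_lZ(Q))=S_{l'}Z(Q^*)$.*

*(b) If $Q$ is split, then so is $Q^*$. Also, there is a permutation $\sigma$ with $S_{\sigma(i)}\cong S_i$ and $\varphi(Q_iZ(Q))=Q^*_{\sigma(i)}Z(Q^*)$ for all $i$.*

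*(c) Assume $R\trianglelefteq Q$ are both split and centric, and set $U_i=\mathrm{Out}_{Q_i}(R)$. If $h\in\mathrm{Out}_{\mathcal F}(R)$ normalizes $\prod_iU_i$, then there is a permutation $\sigma$ with $S_{\sigma(i)}\cong S_i$, ${}^hU_i=U_{\sigma(i)}$, and $h(R_iZ(R))=R_{\sigma(i)}Z(R)$ for all $i$.*

*Proof.* By Proposition 1.1(a), it suffices to check (a) and (b) for restrictions of automorphisms of $S$ and of elements of the groups $L_E$. Automorphisms of $S$ permute the subgroups $S_iZ(S)$. For $L_E$, use the remarks above and the inclusion $Z(E)\le Z(Q)\cap Z(Q^*)$.

In (c), a representative of $h$ extends to an element of $\mathrm{Aut}_{\mathcal F}(Q)$. Apply (b), and note that $R\cap Q_iZ(Q)=R_iZ(Q)$. ∎

**Proposition 3.3.** *Every essential subgroup has a type.*

*Proof.* Let $E$ be a counterexample of maximal order. Then Lemma 3.2 applies to centric subgroups of order greater than $|E|$.

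**Case 1: $E_i<S_i$ for only one $i$.** Call a local group $G$ with Sylow subgroup $N$ *bad* if $|N|>|E|$, and there are an index $l$ and a factor $X=X_j$ of $S_l$ such that
$$S_l\le N,\qquad X\le O_p(G),\qquad {}^g[X,X]\not\le[S_l,S_l]\ \text{ for some }g\in O^{p'}(G).$$
By (KRS) applied to $E$, the group $G_E$ is bad. Choose a bad $G$ with $|N|$ maximal, and then with $|G|$ minimal.

Let $\Omega$ be the set of $G$-conjugates of $[X,X]$, and let $K$ be the kernel of the action of $N$ on $\Omega$. Since $O_p(G)$ normalizes $[X,X]$, it lies in $K$. By the Frattini argument, $N_G(K)$ has the same image as $G$ in $\mathrm{Sym}(\Omega)$, so it is bad. Thus $K\trianglelefteq G$.

The stabilizer of $[X,X]$ contains $N$. So by Sylow's theorem, for each $\omega\in\Omega$ there is $x\in G$ with $\omega={}^x[X,X]$ and $N_N(\omega)\le{}^xN$. Then ${}^xX\le K$ is a direct factor of $N_N(\omega)$. By Lemma 2.2(a), $N$ has an $X$-base $D$ with index set $\Omega$, and $K=DC_N(D)$.

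Suppose $N<S$. Set $J=\Theta_X(N)=\Theta_X(K)$. Then $J\trianglelefteq G$, and $J$ contains $Z(N)$ and the one-coordinate base $X$. Also, $Q=N_S(J)>N$ since $J$ is characteristic in $N$. Choose $\varphi\in\mathrm{Hom}_{\mathcal F}(Q,S)$ with $J^*=\varphi(J)$ fully normalized.

By Lemma 3.2(a) and (KRS), there are $l'$ and a factor $X^*$ of $S_{l'}$ such that
$$S_{l'}\le\varphi(Q),\qquad \varphi([S_l,S_l])=[S_{l'},S_{l'}],\qquad \varphi(XZ(Q))=X^*Z(\varphi(Q)).$$
Since $Z(Q)\le Z(N)\le J$, we have $X^*\le J^*$. The automorphism $\varphi c_g\varphi^{-1}$ of $J^*$ lies in $O^{p'}(\mathrm{Aut}_{\mathcal F}(J^*))$. So $G_{J^*}$ is bad, which contradicts the maximality of $|N|$.

Thus $N=S$. Since $O^{p'}(G)$ acts nontrivially on $\Omega$, so does $S$. By Lemma 2.3, for each $S$-orbit $O\subseteq\Omega$ there is a factor $X_{j'}\cong X\wr_OB$ whose commutator subgroup contains the members of $O$. If $|O|>1$, then $X_{j'}$ is linked to $X$. If $|O|=1$, then $X_{j'}\cong X$. The first case occurs, so by (3.1), $X_{j'}\le S_l$ in both cases. All members of $\Omega$ therefore lie in $[S_l,S_l]$, a contradiction.

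**Case 2: $E_i<S_i$ for at least two $i$.** Set $\Gamma=\mathrm{Out}_{\mathcal F}(E)$, $N_i=N_{S_i}(E_i)$, $T_i=N_i/E_i$, and $T=\prod_iT_i\in\mathrm{Syl}_p(\Gamma)$. The group $\Gamma$ acts faithfully on $E/\Phi(E)$. By Lemma A.3, $p$ is odd and $|T|=p^2$, say $T=T_1\times T_2$.

Let $H\ge T$ be strongly $p$-embedded in $\Gamma$. Choose $L\le\Gamma$ minimal subject to $T\le L\not\le H$. Then $L\cap H$ is strongly $p$-embedded in $L$, and $L=O^{p'}(L)$ by the Frattini argument. By Lemma A.3, $L/O_{p'}(L)\cong\mathrm{Alt}(2p)$, with $T_1$ and $T_2$ generated by disjoint $p$-cycles.

So some $h\in N_L(T)$ exchanges $T_1$ and $T_2$. By Lemma 3.2(c), $S_1\cong S_2$ and $h(E_1Z(E))=E_2Z(E)$. Let $c\ge1$ be the nilpotency class of $E_1$. We claim that
$$N_1\text{ has a $Y$-base with index set $T_1$, for some $Y$ of class $c$.}\tag{3.4}$$

Assume first that $c>1$. The group $\Gamma$ permutes the commutator subgroups of the nonabelian indecomposable direct factors of $E$. Each of them lies in some $E_i$, and so is fixed by $T_1$ or $T_2$.

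Suppose one of them, $\omega\le E_1$, is fixed by $T$. Its stabilizer in $L$ does not contain $h$, so it lies in $H$ by the minimality of $L$. For $g\in L\smallsetminus H$, the stabilizer of $g(\omega)$ in $T$ then lies in $H\cap{}^gH$, and is trivial. This is a contradiction. Hence $T_1$ moves every such $\omega\le E_1$, and (3.4) follows from Lemma 2.2(a).

Now assume $c=1$. Then $T_1$ acts trivially on $E/Z(E)$. By Lemma A.1, it acts nontrivially on $V=V_k(E)$ for some $k$. Write $V=V^{(1)}\oplus V^{(2)}\oplus V^{(0)}$, where $V^{(i)}=V_k(E_i)$ for $i=1,2$ and $T$ acts trivially on $V^{(0)}$. If $V^{(1)}$ has a nonzero free $T_1$-summand, then (3.4) follows from Lemma 2.2(b). Suppose it has none.

The norm element of $T_1$ then annihilates $\mathrm{Hom}(V^{(i)},V^{(j)})$ unless $i=j=1$, and that of $T_2$ annihilates $\mathrm{End}(V^{(1)})$. So $\mathrm{End}(V)$ has no nonzero free $T$-summand.

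Let $H^*<L$ be the stabilizer of the partition into the supports of the two $p$-cycles. It is strongly $p$-embedded and contains $N_L(T)$. Let $\epsilon:H^*\to\{\pm1\}$ describe its action on the two parts.

Choose an indecomposable $T$-summand $M_1$ of $V^{(1)}$ with $1<\dim M_1<p$, and set $M_2=hM_1\not\cong M_1$. Let $e_1,e_2$ be the corresponding central idempotents of $\mathrm{End}_T(V)$ modulo its radical. Then $N_L(T)$ acts on $e_1-e_2$ via $\epsilon$. The form $\mathrm{tr}(xy)$ on $\mathrm{End}_T(V)$ vanishes when $x$ lies in the radical. It pairs $e_1-e_2$ with a projection onto $M_1$ to give $\dim M_1\ne0$.

Averaging over the $p'$-group $N_L(T)/T$, we get $\epsilon$-eigenvectors $x,y\in\mathrm{End}_T(V)$ with $\mathrm{tr}(xy)\ne0$. Thus $\mathrm{End}(V)=\mathbb F_px\oplus y^\perp$ as an $N_L(T)$-module. By (G1) in the appendix, $\epsilon$ is a direct summand of $\mathrm{End}(V)|_{H^*}$. This contradicts Lemma A.2(b), and proves (3.4).

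By (3.4), $N_1$ maps onto $Y\wr C_p$. Take the commutator of an element of one coordinate with a generator of $C_p$, repeated $p-1$ times. This shows that the $p$-th term of the lower central series of $Y\wr C_p$ projects onto that coordinate. So $N_1$ has class at least $pc>2c$.

If there were $g\in N_{S_1}(N_1)\smallsetminus N_1$, then $N_1=E_1\cdot{}^gE_1$ would be a product of two normal subgroups of class $c$. By Fitting's theorem it would have class at most $2c$. Hence $S_1=N_1$ is a wreath product, which contradicts (3.2). ∎

## 4. Construction of the splitting

The *generators of type $i$* are the elements of $\mathrm{Aut}_{S_i}(S)$, and of $L_E$ for $E$ of type $i$. By Proposition 3.3, $\mathcal F_0$ is generated by the generators of all types. We use the following sets.

- $\mathcal P_i$ consists of the centric subgroups that contain $S_l$ for all $l\ne i$.
- $\mathcal A_i$ consists of the isomorphisms between members of $\mathcal P_i$ that are composites of restrictions of generators of type $i$.
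- $\mathcal B_i$ consists of those $\beta\in\mathrm{Aut}_{\mathcal F}(S)$ whose restriction to some member of $\mathcal P_i$ lies in $\mathcal A_i$.

If $\varphi\in\mathcal A_i$ has image $P^*$, then $\varphi(y)\in yZ(P^*)$ for all $y\in S_l$ with $l\ne i$.

**Lemma 4.1.** *Fix $i\ne j$, $P\in\mathcal P_i$, and $Q\in\mathcal P_j$.*

*(a) The subgroup $P\cap Q$ is centric. It is fully normalized if $P$ and $Q$ are.*

*(b) Each element of $\mathrm{Hom}_{\mathcal F}(P,S)$ has the form $\beta\varphi$, with $\beta\in\mathrm{Aut}_{\mathcal F}(S)$ and $\varphi\in\mathcal A_i$.*

*(c) Each $\beta\in\mathcal B_i$ normalizes $S_iZ(S)$, and $\beta(y)\in yZ(S)$ for $y\in S_l$ with $l\ne i$. If $Q$ is essential, then $\beta$ normalizes $Q$ and $L_Q$.*

*Proof.* **(a)** By (3.3), each $\mathcal F_0$-conjugate of $P\cap Q$ has the form $P^*\cap Q^*$, where $P^*\in\mathcal P_i$ and $Q^*\in\mathcal P_j$ are $\mathcal F$-conjugate to $P$ and $Q$. Every $\mathcal F$-conjugate is the image of one of these under $\mathrm{Aut}_{\mathcal F}(S)$. Now compute centralizers and normalizers factor by factor.

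**(b)** An essential subgroup containing a member of $\mathcal P_i$ has type $i$. Conjugations by elements of $S_l$, for $l\ne i$, commute with $\mathcal A_i$ and can be absorbed into $\beta$.

**(c)** For $l\ne i$, the automorphism $\beta$ fixes $[S_l,S_l]$ pointwise. By (KRS), it normalizes each $S_lZ(S)$, and hence also $S_iZ(S)$. For $y\in S_l$, we get $\beta(y)y^{-1}\in Z(P^*)\cap S_lZ(S)=Z(S)$ for some $P^*\in\mathcal P_i$. So $\beta$ normalizes $Q$ and $\mathrm{Aut}_{S_j}(Q)$, and the last claim follows. ∎

**Proposition 4.2.** *Let $P$ and $Q$ be essential subgroups of different types. Then $L_P$ and $L_Q$ normalize $R=P\cap Q$, and their restrictions to $R$ commute.*

*Proof.* Let the types be $1$ and $2$. The first claim follows from (3.3). We prove the second by downward induction on $|R|$.

Let $\Lambda_1,\Lambda_2\le\mathrm{Aut}_{\mathcal F}(R)$ be the two restrictions, and let $L_1,L_2$ be their images in $\mathrm{Out}_{\mathcal F}(R)$. Set $\Gamma=\langle L_1,L_2\rangle$ and $T_i=\mathrm{Out}_{S_i}(R)$. By Lemma 4.1(a), $T=T_1\times T_2\in\mathrm{Syl}_p(\Gamma)$. Each $L_i$ is generated by the $L_i$-conjugates of $T_i$, and $[L_1,T_2]=[L_2,T_1]=1$.

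**Step 1: It suffices to prove $[L_1,L_2]=1$.** Assume this holds, and let $a\in\Lambda_1$. Then ${}^a\Lambda_2\le\Lambda_2\mathrm{Inn}(R)$, and the latter group normalizes $\Lambda_2$. Since $a$ centralizes $\mathrm{Aut}_{S_2}(R)$, the group ${}^a\Lambda_2$ is generated by the ${}^a\Lambda_2$-conjugates of $\mathrm{Aut}_{S_2}(R)\le\Lambda_2$. So $\Lambda_1$ normalizes $\Lambda_2$. As $\mathrm{Aut}_{S_1}(R)$ centralizes $\Lambda_2$, so does its normal closure $\Lambda_1$.

**Step 2: $O_p(\Gamma)=1$.** Restriction maps $L_P\mathrm{Aut}_{N_{S_2}(R)}(P)$ onto $L_1T_2$, and the kernel is a $p$-group by Proposition 1.1(c). The preimage of $O_p(\Gamma)$ is thus a $p$-group normalized by $L_P$. It lies in $\mathrm{Inn}(P)$, since $O_p(\mathrm{Out}_{\mathcal F}(P))=1$. Hence $O_p(\Gamma)\le T_2$, and likewise $O_p(\Gamma)\le T_1$.

So $\Gamma$ acts faithfully on $R/\Phi(R)$. If $T_1$ and $T_2$ are strongly closed in $T$ with respect to $\Gamma$, then $[L_1,L_2]=1$ by Lemma A.4(b). We assume from now on that they are not.

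**Step 3: Consequences of the failure of strong closure.** Let $T\le\Gamma^*\le\Gamma$, and suppose that $T_1$ or $T_2$ is not strongly closed with respect to $\Gamma^*$. Apply Proposition 1.1(a,d) to $\mathcal F_T(\Gamma^*)$. This gives a fully normalized subgroup $U=U_1\times U_2$, with $1\ne U_i\le T_i$, and $h\in N_{\Gamma^*}(U)$ that does not normalize both $U_i$.

By Lemma 3.2(c), $N_{\Gamma^*}(U)$ permutes $\{U_1,U_2\}$, so $h$ exchanges them. The Sylow subgroup $N_T(U)$ normalizes both, so $p$ is odd. The same lemma gives $S_1\cong S_2$ and $h(P_1Z(R))=Q_2Z(R)$. Since $\Gamma$ normalizes $P_1Z(R)$, it follows that $P_1$ and $Q_2$ are abelian. All of this holds with $\Gamma^*=\Gamma$.

No such $h$ exists when $\Gamma^*=L_2T_1$, because $T_1$ is normal in that group. So $T_2\in\mathrm{Syl}_p(L_2)$ by Lemma A.4(a). Similarly $T_1\in\mathrm{Syl}_p(L_1)$.

Suppose $V_k(P_1)$ has a nonzero free $T_1$-summand. By Lemma 2.2(b), $N_1=N_{S_1}(P_1)$ has a base $D\le P_1$ with index set $T_1$. If $g\in N_{S_1}(N_1)\smallsetminus N_1$, then the abelian normal subgroup ${}^gP_1$ of $N_1$ acts quadratically and nontrivially on $D$, contrary to (2.1). So $S_1=N_1$ is a wreath product, contrary to (3.2). By this and the symmetric argument, $V_k(R)$ has no nonzero free $T_i$-summand, for $i=1,2$ and all $k$.

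**Step 4: The group $H_2=\langle N_{L_2}(U)\mid 1\ne U\le T_2\rangle$ normalizes $L_1$.** Lift an element of $N_{L_2}(U)$ to $h\in L_Q$. Let $Q^+>Q$ be the subgroup of $N_S(Q)$ with $Q^+/Q=U$. By Proposition 1.1(c), $h$ normalizes $\mathrm{Aut}_{Q^+}(Q)$, so it extends to $Q^+$.

Write the extension as $\beta\psi$, with $\psi\in\mathcal A_2$, by Lemma 4.1(b). Then $\beta|_{\psi(Q)}=h\psi^{-1}$, so $\beta\in\mathcal B_2$, and $\beta$ normalizes $L_P$. The essential subgroups involved in $\psi$ are larger than $Q$. So by induction, $\psi$ commutes with $L_P$ on $R$. Hence $h|_R$ normalizes $\Lambda_1$.

**Step 5: $[L_1,L_2]=1$.** Fix $k$, and set $V=V_k(R)$ and $W=[V,L_1]$. By [AKO, Proposition A.7], $H_2$ equals $L_2$ or is strongly $p$-embedded in it. So Lemma A.2 applies to $L_2$, $H_2$, and $V$.

The subspace $[V,T_1]$ is $L_2$-invariant and centralized by $T_2$, so it is centralized by $L_2$. Likewise $L_1$ centralizes $[V,T_2]$. By Step 4, $L_1$ then centralizes $V'=[V,O^{p'}(H_2)]$, which is spanned by the $H_2$-translates of $[V,T_2]$. Also, $W$ is $H_2$-invariant and centralized by $T_2$.

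Thus $H_2$ acts on $W$ and on $V/V'$ through a $p'$-group. An $H_2$-complement to $W\cap V'$ in $W$ is therefore a direct summand of $V|_{H_2}$. It is centralized by $H_2$, by Lemma A.2(b). So $W_0=[W,H_2]$ lies in $V'$, and is centralized by $L_1$.

The decomposition $W=W_0\oplus C_W(H_2)$ is $T_1$-invariant. Since $T_1\in\mathrm{Syl}_p(L_1)$, averaging gives an $L_1$-invariant complement to $W_0$ in $W$. Hence $W_0\cap[W,L_1]=0$. On the other hand, $W=[V,T_1]+[W,L_1]$, where $H_2$ centralizes the first term and normalizes the second. So $W_0\le[W,L_1]$, and $W_0=0$.

By Lemma A.2(a), $L_2$ now centralizes $[V,L_1]$. By symmetry $L_1$ centralizes $[V,L_2]$, so the two groups commute on $V$. This holds for all $k$. Both groups also act trivially on $R/Z(R)$, since $P_1$ and $Q_2$ are abelian. By Lemma A.1, $[L_1,L_2]\le O_p(\Gamma)=1$. ∎

It follows that generators of different types commute on every split centric subgroup on which both are defined.

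**Theorem 4.3.** *Theorem A(a) holds.*

*Proof.* The group $S$ is nonabelian since $O_p(\mathcal F)=1$, so $m\ge1$. There is nothing to prove if $m=1$, so assume $m\ge2$.

**Step 1: The sets $\mathcal B_i$ generate $\mathrm{Aut}_{\mathcal F}(S)$.** By Lemma 1.2, it suffices to treat those $\alpha$ for which $\alpha|_R$ lies in $\mathcal F_0$ for some centric $R$. We use downward induction on $|R|$.

Essential subgroups are split, and generators and their inverses send split centric subgroups to split subgroups. So $\alpha|_R$ extends, within $\mathcal F_0$, to the smallest split subgroup containing $R$. By Proposition 1.1(c), we can therefore assume that $R$ is split. If $R=S$, then $\alpha$ is inner, and is a product of elements of the groups $\mathrm{Aut}_{S_i}(S)\subseteq\mathcal B_i$.

Otherwise, assume $R_1<S_1$. By Proposition 4.2, we can write $\alpha|_R=\varphi\rho$. Here $\varphi\in\mathcal A_1$ is defined on $P=RS_2\cdots S_m$, and $\rho$ is a composite of generators of the other types, defined on $RS_1$.

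Let $x\in N_{S_1}(R)$. Since $\rho$ commutes with $c_x$, the maps $\varphi c_x\varphi^{-1}$ and $c_{\alpha(x)}$ agree on the centric subgroup $\alpha(R)\le\varphi(P)$. By Proposition 1.1(c), $\varphi c_x\varphi^{-1}\in\mathrm{Aut}_S(\varphi(P))$. So $\varphi$ extends to $N_S(P)$.

Write the extension as $\beta\varphi'$ with $\varphi'\in\mathcal A_1$. Then $\beta\in\mathcal B_1$, and $\beta^{-1}\alpha$ agrees on $R$ with $\varphi'\rho$. The latter is defined on $RN_{S_1}(R)>R$. By Proposition 1.1(c), the restriction of $\beta^{-1}\alpha$ to this larger subgroup lies in $\mathcal F_0$, and induction applies.

**Step 2: If $\beta\in\mathcal B_i$ and $Q$ is essential of type $j\ne i$, then $\beta|_Q$ commutes with $L_Q$.** Suppose $\beta|_P\in\mathcal A_i$, where $P\in\mathcal P_i$. For $\psi\in L_Q$, the automorphism $f(\psi)=\psi^{-1}\beta^{-1}\psi\beta$ of $Q$ is the identity on $P\cap Q$. So it is conjugation by an element of $Z(P\cap Q)=Z(P_i)Z(Q)$, and lies in $\mathrm{Aut}_{S_i}(Q)$.

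That group commutes with $L_Q$, so $f$ is a homomorphism. By Lemma 4.1(c), $f$ is trivial on $\mathrm{Aut}_{S_j}(Q)$, and hence on $L_Q$.

**Step 3: The factors.** Let $\hat S_i$ be generated by the subgroups $[S,\beta]$ for $\beta\in\mathcal B_i$, and $[P,L_P]$ for $P$ of type $i$. Then $[S_i,S_i]\le\hat S_i\le S_iZ(S)$. Let $Q$ be essential of type $j\ne i$. We show that $L_Q$ centralizes $\hat S_i$.

First, $L_Q$ centralizes $[S_i,S_i]$. It also centralizes any $L_Q$-invariant subgroup of $S_iZ(S)$, since $\mathrm{Aut}_{S_j}(Q)$ does. By Proposition 4.2 and Step 2, this applies to $[P\cap Q,L_P]$ and to $[Q,\beta]$.

For $y\in S_j$, the map $\varphi\mapsto\varphi(y)y^{-1}$ induces a homomorphism $L_P\to Z(P)/[Z(P),L_P]$. It vanishes on $\mathrm{Aut}_{S_i}(P)$, and so is trivial. Since $P=(P\cap Q)S_j$, this gives $[P,L_P]=[P\cap Q,L_P]$.

Finally, $[S,\beta]=[Q,\beta][S_j,\beta]$. On $S_j$, the automorphism $\beta$ agrees with a member of $\mathcal A_i$. So $[S_j,\beta]$ lies in the subgroup generated by $[S_i,S_i]$ and the $[P,L_P]$. This proves the claim.

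Thus each $\varphi\in\mathcal A_i\cup\mathcal B_i$ fixes $\hat S_j$ pointwise for $j\ne i$, and satisfies $\varphi(x)x^{-1}\in\hat S_i$ for all $x$ in its domain. These morphisms generate $\mathcal F$ by Step 1. Hence $S=\mathfrak{foc}(\mathcal F)=\hat S_1\cdots\hat S_m$, and $\hat S_iZ(S)=S_iZ(S)$.

The subgroup $\hat S_i\cap\prod_{j\ne i}\hat S_j$ lies in $Z(S)$, and is fixed pointwise by all of these morphisms. So it is normal in $\mathcal F$, and is trivial. Hence $S=\hat S_1\times\cdots\times\hat S_m$.

Each member of $\mathcal A_i\cup\mathcal B_i$ is now the product of a map between subgroups of $\hat S_i$ with the identity on the other factors. So $\mathcal F=\mathcal F_1\times\cdots\times\mathcal F_m$. The factors of a saturated product are saturated [O2, Lemma 1.10], and those of a reduced product are reduced [AOV1, Proposition 3.4]. ∎

## 5. Abelian direct factors

Fix $C=\mathbb Z/p^k$. If $N$ is a $p$-group and $M$ is a $C[N]$-module, the *Brauer quotient* $M(N)$ is the quotient of $C_M(N)$ by $pC_M(N)$ and the relative traces from proper subgroups. It is additive and functorial in $M$. For a permutation module, it is the $\mathbb F_p$-space on the fixed basis elements. Transitive permutation $C[N]$-modules are indecomposable, so direct summands of permutation modules are again permutation modules.

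**Lemma 5.1.** *Let $G$ be a group with $C_G(O_p(G))\le O_p(G)$, let $N\in\mathrm{Syl}_p(G)$, and set $H=N_G(N)$. Let $W\ne0$ be a $C[H/N]$-module that is free over $C$. Assume there are $H$-equivariant homomorphisms $\iota:W\to Z(N)$ and $\pi:N\to W$ with $\pi\iota=\mathrm{Id}$. Then $G$ has a complemented normal subgroup $D\le Z(O_p(G))$ with the following properties.*

*(a) $D$ is an admissible $C$-base of $N$, and $D(N)\cong W/pW$ as $H$-modules.*

*(b) If $H\cap O^{p'}(G)$ acts trivially on $W$, then $O^{p'}(G)$ centralizes $D$, and $D\cong W$ as $H$-modules. Otherwise, $N$ does not centralize $D$.*

*Proof.* Set $I=\mathrm{Ind}_H^GW$. This is a permutation module for $N$, and projection to the identity coset gives $I(N)\cong W/pW$.

Since $Z(N)\le Z(O_p(G))$, the map $\iota$ induces a $G$-homomorphism $\hat\iota:I\to Z(O_p(G))$. Extend $\pi$ to a cocycle $H\to W$ that vanishes on a complement to $N$. By Shapiro's lemma, there is a cocycle $\hat\pi:G\to I$ whose identity component restricts to $\pi$ on $N$. Its restriction to $O_p(G)$ is a $G$-homomorphism. So $f=\hat\pi\hat\iota\in\mathrm{End}_G(I)$, and $f$ induces the identity on $I(N)$.

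Decompose $I$ into indecomposable $G$-modules. Let $M$ be the sum of those with nonzero Brauer quotient, and let $\mathrm{pr}:I\to M$ be the projection. Then $\mathrm{pr}\circ f|_M$ induces the identity on $M(N)$. By Fitting's lemma and the Krull–Schmidt theorem, it is bijective.

Set $D=\hat\iota(M)\cong M$. The cocycle $\mathrm{pr}\circ\hat\pi$ is bijective on $D$, so its zero set is a complement to $D$ in $G$. Since $M$ is a permutation module for $N$, the subgroup $D$ is a $C$-base of $N$.

If $H\cap O^{p'}(G)$ acts trivially on $W$, then $W$ extends to a module for $G=O^{p'}(G)H$ on which $O^{p'}(G)$ acts trivially. This module is a direct summand of $I$, with a complement whose Brauer quotient is zero. So $M\cong W$. Conversely, if $N$ centralizes $D$, then so does $O^{p'}(G)$. In that case $H\cap O^{p'}(G)$ acts trivially on $W/pW$, and hence on $W$. This proves (b).

It remains to prove admissibility when $|C|=2$. Let bars denote images in $\mathrm{Aut}(M)$. Each indecomposable summand of $M$ has a trivial summand on restriction to $\bar N$. So it has vertex $\bar N$, and is a summand of $\mathrm{Ind}_{\bar N}^{\bar G}\mathbb F_2$. In particular, $O_2(\bar G)=1$.

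Let $J\trianglelefteq\bar G$ be generated by all transvections in $\bar G$. Since $O_2(J)=1$, each transvection acts nontrivially on exactly one $J$-composition factor of $M$. So $J$ is a direct product of irreducible groups generated by transvections over $\mathbb F_2$. By McLaughlin [Mc], each such group is $SL_r(2)$, $Sp_{2r}(2)$, $O^\pm_{2r}(2)$, or a symmetric group. All of these have self-normalizing Sylow 2-subgroups.

Hence $\bar N$ is self-normalizing in $J\bar N$, and the trivial module is the only indecomposable summand of $\mathrm{Ind}_{\bar N}^{J\bar N}\mathbb F_2$ with vertex $\bar N$. So each indecomposable summand of $M$ is a summand of $\mathrm{Ind}_{J\bar N}^{\bar G}\mathbb F_2$, on which $J$ acts trivially. Thus $J=1$, and no element acts as a transposition. ∎

**Theorem 5.2.** *Assume $O^p(\mathcal F)=O^{p'}(\mathcal F)=\mathcal F$, and that $S$ has a direct factor isomorphic to $C$. Then some $X_j$ is a wreath product over $C$.*

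*Proof.* Since $\mathrm{Out}_{\mathcal F}(S)$ is a $p'$-group, $V_k(S)\ne0$ lifts to a projective $C[\mathrm{Out}_{\mathcal F}(S)]$-module $W$. Projectivity of $W$ and its dual gives equivariant maps $\iota:W\to Z(S)$ and $\pi:S\to W$ with $\pi\iota\equiv\mathrm{Id}$ mod $p$. We can arrange that $\pi\iota=\mathrm{Id}$.

No nontrivial element of $\iota(W)$ lies in $[S,S]$. So by Proposition 1.1(e), $\mathrm{Aut}_{\mathcal F}(S)$ acts nontrivially on $W$. By Lemma 1.2, there are a centric subgroup $P_0$ and $\alpha_0\in\mathrm{Aut}_{\mathcal F}(S)$ such that $\alpha_0|_{P_0}$ lies in $\mathcal F_0$ and $\alpha_0$ acts nontrivially on $W$. Choose them with $|P_0|$ maximal. Then $P_0<S$.

Call a subgroup *large* if it is centric and has order greater than $|P_0|$. For a morphism $\varphi=\alpha\psi$ defined on a large subgroup, with $\psi$ in $\mathcal F_0$, let $\theta(\varphi)\in\mathrm{Aut}(W)$ be the action of $\alpha$. This is well defined by the choice of $P_0$. It is multiplicative, trivial on $\mathcal F_0$, and unchanged by restriction to large subgroups.

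Call a local group $G$ with large Sylow subgroup $N$ *bad* if $\theta(c_g|_N)\ne1$ for some $g\in N_G(N)\cap O^{p'}(G)$.

**Step 1: For each large $Q$, there are maps $W\to Z(Q)$ and $Q\to W$ whose composite is the identity, and which are equivariant for $\mathrm{Aut}_{\mathcal F}(Q)$ acting on $W$ via $\theta$.** We use downward induction on $|Q|$, and can assume that $Q<S$ is fully normalized. By induction, Lemma 5.1 applies to $G_Q$. This group is not bad, because $\theta$ is trivial on $O^{p'}(\mathrm{Aut}_{\mathcal F}(Q))$. So $D\cong W$ as $G_Q$-modules, and $D\le Z(N_S(Q))\le Q$. A complement to $D$ in $G_Q$ gives the equivariant retraction.

Consequently, Lemma 5.1 applies to every local group with large Sylow subgroup.

**Step 2: A criterion for $\theta(\gamma)=1$.** Let $J$ be fully normalized, with $N=N_S(J)$ large and $Z(N)\le J$, and assume $G_J$ is not bad. Let $\gamma\in\mathrm{Hom}_{\mathcal F}(Q,N)$, where $J\le Q\le N$, $Q$ is large, and $\gamma|_J\in O^{p'}(\mathrm{Aut}_{\mathcal F}(J))$. We claim that $\theta(\gamma)=1$.

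Apply Proposition 1.1(a) to $N_{\mathcal F}(J)$. This gives $\gamma=\beta\psi$, where $\beta\in\mathrm{Aut}_{N_{\mathcal F}(J)}(N)$, and $\psi$ is a composite of restrictions of automorphisms of $p$-power order that normalize $J$. So $\theta(\gamma)=\theta(\beta)$, and $\beta|_J\in O^{p'}(\mathrm{Aut}_{\mathcal F}(J))$.

Let $D\le Z(N)\le J$ be given by Lemma 5.1 for $G_J$. Then $\beta$ centralizes $D$. But $\beta$ is induced by an element of $N_{G_J}(N)$, so it acts on $D\cong W$ as $\theta(\beta)$. This proves the claim.

**Step 3: A bad group exists.** The argument is modelled on [BCGLO, Lemma 1.6]. Let $P$ be a fully normalized conjugate of $P_0$, and suppose $G_P$ is not bad. A *lift* of $\varphi\in\mathrm{Iso}_{\mathcal F}(P',P)$ is a morphism $\tilde\varphi\in\mathrm{Hom}_{\mathcal F}(Q,N_S(P))$ such that
$$P'<Q\le N_S(P')\qquad\text{and}\qquad\tilde\varphi|_{P'}\circ\varphi^{-1}\in O^{p'}(\mathrm{Aut}_{\mathcal F}(P)).$$
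By the Sylow and extension axioms, there is a lift with $Q=N_S(P')$. Comparing any other lift with this one by Step 2, we see that $\theta^*(\varphi)=\theta(\tilde\varphi)$ does not depend on the lift.

If $\eta:P''\to P'$ is the restriction of a morphism $\tilde\eta$ defined on a strictly larger subgroup, then $\theta^*(\varphi\eta)=\theta^*(\varphi)\theta(\tilde\eta)$. If $\eta\in O^{p'}(\mathrm{Aut}_{\mathcal F}(P'))$, then $\theta^*(\varphi\eta)=\theta^*(\varphi)$. Hence $\theta^*(\varphi\eta)=\theta^*(\varphi)$ for all $\eta$ in $\mathcal F_0$. Taking $\eta=\alpha_0|_{P_0}$ gives $\theta(\alpha_0)=1$, a contradiction.

**Step 4: Passage to $S$.** Choose a bad $G$ with $|N|$ maximal, and then with $|G|$ minimal. Let $D$ be as in Lemma 5.1, and set $K=C_N(D)$, $G_1=N_G(K)$, and $H=N_G(N)\le G_1$.

By the Frattini argument, $G_1$ and $G$ have the same image in $\mathrm{Aut}(D)$. So $H\cap O^{p'}(G_1)$ and $H\cap O^{p'}(G)$ also have the same image there. Since $D(N)\cong W/pW$, the group $G_1$ is bad. Thus $K\trianglelefteq G$, and $J=\Theta_C(N)=\Theta_C(K)$ is normal in $G$.

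Suppose $N<S$. Then $N_S(J)>N$. Choose $\varphi\in\mathrm{Hom}_{\mathcal F}(N_S(J),S)$ with $J^*=\varphi(J)$ fully normalized. The group $G_{J^*}$ is not bad, by the maximality of $|N|$. Also, $Z(N_S(J^*))\le\varphi(Z(N))\le J^*$. For each $g\in H\cap O^{p'}(G)$, Step 2 now applies to the automorphism $\varphi c_g\varphi^{-1}$ of $\varphi(N)$. It shows that $G$ is not bad, a contradiction.

So $N=S$, and $D$ is a $C$-base of $S$ that is not central. Apply Lemma 2.3 to a nontrivial orbit on its index set. ∎

**Example 5.3.** Let $\Omega$ be the set of 15 cosets of a four-subgroup $V$ of $\mathrm{Alt}(5)$. Let $G$ be the kernel of the product of the signs on $\mathrm{Sym}(6)\wr_\Omega\mathrm{Alt}(5)$, and let $\mathcal F$ be its 2-fusion system. Let $T\cong D_8\times C_2$ be a Sylow 2-subgroup of $\mathrm{Sym}(6)$. Since $V$ fixes three points of $\Omega$,
$$S\cong C_2\times C_2\times (D_8)^3\times(T^{12}\rtimes V).$$
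We check that $\mathcal F$ is reduced. The group $G$ is perfect, so $O^2(\mathcal F)=\mathcal F$. The subgroup $P=T^\Omega\cap G$ is strongly closed and centric, with $\mathrm{Out}_{\mathcal F}(P)\cong\mathrm{Alt}(5)$. So $O^{2'}(\mathcal F)=\mathcal F$.

Finally, $Z(S)\le Z(T)^\Omega$, and each involution in $Z(T)$ is $\mathrm{Alt}(6)$-conjugate to another element of $T$. So a nontrivial strongly closed abelian subgroup would meet some copy of $\mathrm{Alt}(6)$ nontrivially. This is impossible, since $\mathrm{Alt}(6)$ has no such subgroup. Thus $O_2(\mathcal F)=1$.

## Appendix A. Results on groups and modules

**Lemma A.1.** *The automorphisms of a $p$-group $P$ that act trivially on $P/Z(P)$ and on every $V_k(P)$ form a normal $p$-subgroup of $\mathrm{Aut}(P)$.*

*Proof.* Let $\alpha$ be such an automorphism of order prime to $p$. By coprime action, $P=C_P(\alpha)\times B$, where $B=[Z(P),\alpha]$ and $C_B(\alpha)=1$. Then $\alpha$ has no nonzero fixed points on $V_k(B)$. So $V_k(B)=0$ for all $k$, and $B=1$. ∎

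We need two facts about Green correspondence, in the form given in [AOV2, Lemma 3.1]. Let $T\in\mathrm{Syl}_p(G)$ and $N_G(T)\le H\le G$. Let $W$ be an indecomposable $\mathbb F_p[H]$-module on which $T$ acts trivially.

**(G1)** If $W$ is a direct summand of $V|_H$, then its Green correspondent is a direct summand of the $\mathbb F_p[G]$-module $V$.

**(G2)** If $H$ is strongly $p$-embedded, then the Green correspondent of $W$ restricts to the direct sum of $W$ and a projective $\mathbb F_p[H]$-module.

Part (a) of the next lemma is a case of Glauberman's norm argument [Gl].

**Lemma A.2.** *Let $L=O^{p'}(L)$ and $T\in\mathrm{Syl}_p(L)$, and let $H\ge T$ be equal to $L$ or strongly $p$-embedded in $L$. Let $V$ be an $\mathbb F_p[L]$-module with no nonzero free $T$-summand.*

*(a) $C_V(H)=C_V(L)$.*

*(b) $H$ acts trivially on each direct summand of $V|_H$ on which $T$ acts trivially.*

*Proof.* **(a)** The norm element of $T$ annihilates $V$, and $T$ acts freely on the cosets $gH\ne H$. So for $v\in C_V(H)$, we have $v=\sum_{gH\in L/H}gv\in C_V(L)$.

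**(b)** By (G1) and (G2), an indecomposable summand of this kind is the restriction of its Green correspondent. The group $T$ acts trivially on that $L$-module, and hence so does $L=O^{p'}(L)$. ∎

Suppose $T=T_1\times T_2\in\mathrm{Syl}_p(G)$, with $T_1,T_2\ne1$. Call a faithful $\mathbb F_p[G]$-module $V$ *separated* if $V|_T=V^{(1)}\oplus V^{(2)}$, where $T_1$ acts trivially on $V^{(2)}$ and $T_2$ acts trivially on $V^{(1)}$.

**Lemma A.3.** *Assume $G$ has a separated module and a strongly $p$-embedded subgroup. Then $p$ is odd, and there is an isomorphism $O^{p'}(G/O_{p'}(G))\cong\mathrm{Alt}(2p)$ under which $T_1$ and $T_2$ are generated by disjoint $p$-cycles.*

*Proof.* Set $r(t)=\dim[V,t]$. This depends only on the conjugacy class of $\langle t\rangle$, and is positive for $t\ne1$. Also, $r(t_1t_2)=r(t_1)+r(t_2)$ for $t_i\in T_i$. So $Z(T)$ contains subgroups of order $p$ that are not conjugate in $G$. A group with a strongly 2-embedded subgroup has a single class of involutions, so $p$ is odd.

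By [GL, (24.1)] and [GLS, Theorem 7.6.1], $O^{p'}(G/O_{p'}(G))$ is one of the following groups:

- $PSL_2(p^a)$ with $a\ge2$, $PSU_3(p^a)$, or $\mathrm{Alt}(2p)$;
- ${}^2G_2(3^{2a-1})$, $PSL_3(4)$, or $M_{11}$, for $p=3$;
- $\mathrm{Aut}(Sz(32))$, ${}^2F_4(2)'$, $McL$, or $Fi_{22}$, for $p=5$;
- $J_4$, for $p=11$.

Except in $PSL_2(p^a)$ and $\mathrm{Alt}(2p)$, all subgroups of order $p$ in $Z(T)$ are conjugate. In those two cases, $T\smallsetminus1$ is the union of two sets on which $r$ is constant. Their sizes are equal for $PSL_2(p^a)$. For $\mathrm{Alt}(2p)$ they are $2(p-1)$ and $(p-1)^2$, the first set consisting of the $p$-cycles.

By additivity, $r$ takes its smaller value exactly on $(T_1\cup T_2)\smallsetminus1$. Set $n_i=|T_i|-1\ge2$. For $PSL_2(p^a)$, we get $n_1+n_2=n_1n_2$, so $p^a=9$ and the group is $\mathrm{Alt}(6)$. For $\mathrm{Alt}(2p)$ with $p\ge5$, the set $(T_1\cup T_2)\smallsetminus1$ has size $2(p-1)$, so it consists of the $p$-cycles. In $\mathrm{Alt}(6)$, the two classes of elements of order 3 are exchanged by an automorphism. ∎

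**Lemma A.4.** *Let $T=T_1\times T_2\in\mathrm{Syl}_p(G)$, where $T_1$ and $T_2$ are strongly closed in $T$ with respect to $G$. Let $K_i$ be the normal closure of $T_i$.*

*(a) $T_i\in\mathrm{Syl}_p(K_i)$.*

*(b) If $G$ has a separated module, then $[K_1,K_2]=1$.*

*Proof.* **(a)** Take $i=1$. Suppose first that $p=2$. We can assume $O_{2'}(G)=1$. Then $[K_1,K_2]=1$ by Goldschmidt [Gd, Corollary A1]. So $T\cap K_1=T_1\times B$ with $B\le Z(K_1)$, and the focal subgroup of $K_1$ lies in $T_1$. Hence $T_1$ is a Sylow subgroup of $T_1[K_1,K_1]O^2(K_1)$. This group is normal in $G$ by the Frattini argument, so it equals $K_1$.

Now let $p$ be odd, and suppose (a) fails. Let $\bar G$ be the quotient of $G$ by the largest normal subgroup that meets $T_1$ in a Sylow subgroup. Then $\bar T=\bar T_1\times\bar T_2$, and both factors are strongly closed.

By the classification of Flores and Foote [FF, Theorem 1.2], $\bar G$ has a normal subgroup $L\ne1$ with two properties. It is a product of nonabelian simple groups of order divisible by $p$, and $\Omega_1(Z(\bar T\cap L))\le\bar T_1$. Hence $\bar T_2\cap L=1$.

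For $z\in\bar T_2$, every $L$-conjugate of $z$ in $\bar T$ thus lies in $\bar T_2\cap zL=\{z\}$. By the $Z_p^*$-theorem [GLS, 7.8.3] applied to $L\langle z\rangle$, the element $z$ centralizes $L$.

Let $x=x_1x_2\in\bar T\cap L$, with $x_i\in\bar T_i$. If $g\in L$ and ${}^gx\in\bar T$, then $x^{-1}\cdot{}^gx=x_1^{-1}\cdot{}^gx_1\in\bar T_1$. Since $L$ is perfect, the focal subgroup theorem gives $\bar T\cap L\le\bar T_1$. This contradicts the definition of $\bar G$.

**(b)** Set $O=O_{p'}(G)$. Let $t=t_1t_2$ with $t_i\in T_i$. Then $t_1$ centralizes $C_V(t)$, and hence so does the $p'$-group $B=[C_O(t),t_1]$. The subspace $[V,B]$ is $t$-invariant and meets $C_V(t)$ trivially, so it is zero. Thus $B=1$, and $C_O(t)\le C_O(t_1)$.

Let $O_r$ be a $T$-invariant Sylow $r$-subgroup of $O$, and let $M$ be a chief factor of $O_rT$ within $O_r$. The image of $T$ in $\mathrm{Aut}(M)$ is irreducible, so it has cyclic center. If both $T_i$ acted nontrivially on $M$, we could choose $t_i\in T_i$ such that $t_1t_2$ acts trivially and $t_1$ does not. Since $C_{O_r}(t_1t_2)$ covers $M$, this contradicts the last paragraph.

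So each such $M$ is centralized by $T_1$ or $T_2$. Comparing orders one prime at a time, we get $O=C_O(T_2)C_O(T_1)$.

By (a), $[K_1,T_2]\le K_1\cap K_2\le O$. The Frattini argument then gives
$$K_1O=C_{K_1O}(T_2)\,O=C_{K_1O}(T_2)\,C_O(T_1).$$
So every $K_1$-conjugate of $T_1$ centralizes $T_2$. These conjugates generate $K_1$, by (a). Hence $[K_1,T_2]=1$, and $[K_1,K_2]=1$. ∎

## References

[AKO] M. Aschbacher, R. Kessar, B. Oliver, *Fusion systems in algebra and topology*, Cambridge Univ. Press, 2011.

[AOV1] K. Andersen, B. Oliver, J. Ventura, Reduced, tame and exotic fusion systems, *Proc. London Math. Soc.* 105 (2012).

[AOV2] K. Andersen, B. Oliver, J. Ventura, Reduced fusion systems over 2-groups of small order, *J. Algebra* 489 (2017); arXiv:1606.05059.

[vB] M. van Beek, Fusion systems and simple groups with class two Sylow $p$-subgroups, arXiv:2409.18870.

[BCGLO] C. Broto, N. Castellana, J. Grodal, R. Levi, B. Oliver, Extensions of $p$-local finite groups, *Trans. Amer. Math. Soc.* 359 (2007).

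[BLO] C. Broto, R. Levi, B. Oliver, The homotopy theory of fusion systems, *J. Amer. Math. Soc.* 16 (2003).

[BGLvB] D. Burrell, P. Gautam, J. Lynd, M. van Beek, Fusion systems on groups of order $2^{10}$, arXiv:2612.12978.

[FF] R. Flores, R. Foote, Strongly closed subgroups of finite groups, *Adv. Math.* 222 (2009); arXiv:0809.3372.

[Gl] G. Glauberman, Global and local properties of finite groups, in *Finite simple groups*, Academic Press, 1971.

[GT] G. Glauberman, J. Thompson, Weakly closed direct factors of Sylow subgroups, *Pacific J. Math.* 26 (1968).

[Gd] D. Goldschmidt, Strongly closed 2-subgroups of finite groups, *Ann. of Math.* 102 (1975).

[GL] D. Gorenstein, R. Lyons, The local structure of finite groups of characteristic 2 type, *Mem. Amer. Math. Soc.* 276 (1983).

[GLS] D. Gorenstein, R. Lyons, R. Solomon, *The classification of the finite simple groups, Number 3*, Amer. Math. Soc., 1998.

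[Mc] J. McLaughlin, Some subgroups of $SL_n(\mathbb F_2)$, *Illinois J. Math.* 13 (1969).

[N] P. M. Neumann, On the structure of standard wreath products of groups, *Math. Z.* 84 (1964).

[O1] B. Oliver, Splitting fusion systems over 2-groups, *Proc. Edinburgh Math. Soc.* 56 (2013).

[O2] B. Oliver, A Krull–Remak–Schmidt theorem for fusion systems, arXiv:2103.11158.

[OR] B. Oliver, A. Ruiz, Simplicity of fusion systems of finite simple groups, arXiv:2007.07578.

[PS] C. Parker, J. Semeraro, Algorithms for fusion systems with applications to $p$-groups of small order, arXiv:2003.01600.

[Sz] M. Suzuki, *Group theory I*, Springer, 1982.
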